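\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{font=\textup}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\acts}{\curvearrowright}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Finf}{\mathbb F_\infty}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Cyc}{Cyc}

\title[Minimal actions without dynamical comparison]{An elementary construction of minimal actions without dynamical comparison}
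\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Boldrini and Prasad: the free group~$\Finf$ has topologically free minimal Cantor actions that fail dynamical comparison, some preserving the Bernoulli measure and some preserving no probability measure at all. We build the generators directly, by prescribing the images of smaller and smaller clopen sets. Along the way we keep track of the finitely many rearrangements of one fixed clopen set that the prescriptions allow.
\end{abstract}

\maketitle

\section{Introduction}

Let a countable group act minimally on the Cantor space, and let~$U$ and~$V$ be nonempty clopen sets. One writes~$U\preccurlyeq V$ if~$U$ can be cut into finitely many clopen pieces that have pairwise disjoint translates inside~$V$. Invariant probability measures give an obvious obstruction to this relation. The action has \emph{dynamical comparison} if there is essentially no other obstruction, in the sense that~$U\preccurlyeq V$ as soon as every invariant probability measure gives~$U$ less mass than~$V$.

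Kerr~\cite{Kerr} isolated this property in his study of regularity of crossed products, and it is now known to hold widely. Glasner and Liu~\cite{GL} proved it for all Cantor actions of amenable groups. It also holds for minimal amenable actions of many non-amenable groups, free groups among them~\cite{GGKN}, and for all free minimal amenable Cantor actions~\cite{ET}.

In the opposite direction, Ara and Exel~\cite{AE} found non-minimal actions of free groups whose type semigroups are not almost unperforated. Ara~\cite[Corollary~4.27]{Ara} observed that an embedding theorem of Wehrung~\cite{Weh} yields minimal actions on locally compact spaces with similarly ill-behaved type semigroups. Topologically free minimal counterexamples to comparison were obtained by Boldrini and Prasad~\cite{BP}. The purpose of this article is to give an elementary proof of their main theorem.

\begin{introthm}[Boldrini--Prasad]\label{thm:main}
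The group~$\Finf$ admits two actions on the Cantor space~$\{0,1\}^\N$, each of them minimal, topologically free and without dynamical comparison, such that
\begin{enumerate}
\item the first preserves the Bernoulli~$(\frac12,\frac12)$ measure;
\item the second preserves no Borel probability measure.
\end{enumerate}
\end{introthm}

The proof in~\cite{BP} uses Wehrung's theorem to embed a perforated monoid into a simple refinement monoid. This monoid is realised, through a Fra\"iss\'e limit, as the type semigroup of an action of a Polish group, and a Baire category argument shows that a generic countable subgroup acts topologically freely. The Bernoulli measure is then recognised by a uniqueness theorem for Vaught measures. The proof given here uses none of these tools and relies on no outside result.

Our argument has three steps. First, we fix two clopen sets~$A$ and~$B$, and we impose a few conditions of the form~$tC=D$ on the generators~$t$, which force every invariant probability measure to satisfy~$\mu(A)=\frac14$ and~$\mu(B)=\frac12$. We call a finite set of such conditions \emph{safe} if it allows only finitely many rearrangements of~$B$, none of which covers~$A$. Second, we show that safety survives two operations: splitting a condition into finer ones (Proposition~\ref{prop:split}), and adding a generator that cyclically permutes the levels of a tall tower whose base lies in a given open set (Proposition~\ref{prop:tower}). Third, we alternate these operations. Splitting makes the conditions converge to homeomorphisms, the towers give minimality, and safety gives~$A\not\preccurlyeq B$. Topological freeness comes from laying out one free orbit as we go. The two parts of Theorem~\ref{thm:main} differ only in the initial conditions.

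Several ingredients have algebraic precedents. Proposition~\ref{prop:split} is a concrete form of the fact that freely adjoining a refinement matrix to a monoid creates no new inequalities between old elements. This fact goes back to Wehrung~\cite{Weh}; see also Ara and Goodearl~\cite[Lemma~8.2]{AG}. Its use in dynamics is due to Ara and Exel~\cite[Section~3]{AE}. It is also akin to the game argument of Marks~\cite{Marks} and to round elimination for sinkless orientations~\cite{Brandt}, both of which guided our approach. Proposition~\ref{prop:tower} takes the place of the simplicity part of Wehrung's theorem, and the initial obstruction is a variant of the monoid~$\{0,2,3,\dots\}$ used in~\cite{BP}. The saving comes from controlling only the rearrangements of the single set~$B$, and from doing so on the Cantor space itself, so that no monoid has to be constructed or realised.

\section{Preliminaries}\label{sec:prelim}

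In this section, we recall the definition of comparison and describe the finite data from which our homeomorphisms will be built.

\begin{nota}
We put~$\N=\{0,1,2,\dots\}$ and~$X=\{0,1\}^\N$, and we let~$\lambda$ be the Bernoulli~$(\frac12,\frac12)$ measure on~$X$. An \emph{$m$-cylinder} is a subset of~$X$ obtained by prescribing the first~$m$ coordinates. Every clopen set is a union of~$m$-cylinders for all large~$m$.
\end{nota}

\subsection{Dynamical comparison}

Let a group~$G$ act on~$X$ by homeomorphisms. The action is \emph{minimal} if every orbit is dense; equivalently, the translates of each nonempty open set cover~$X$. It is \emph{topologically free} if no element of~$G\setminus\{e\}$ fixes a nonempty open set pointwise.

\begin{defn}
For clopen sets~$U,V\subseteq X$, write~$U\preccurlyeq V$ if there are a clopen partition~$U=W_1\sqcup\dots\sqcup W_s$ and~$g_1,\dots,g_s\in G$ such that~$g_1W_1,\dots,g_sW_s$ are pairwise disjoint subsets of~$V$. A minimal action has \emph{dynamical comparison} if~$U\preccurlyeq V$ for all nonempty clopen sets~$U,V$ that satisfy~$\mu(U)<\mu(V)$ for every invariant Borel probability measure~$\mu$.
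\end{defn}

Kerr's definition is phrased with open sets and open covers. Every open cover of a clopen set is refined by a finite clopen partition of that set, so an action that fails comparison in the above sense also fails it in his.

\subsection{Rules and tables}

\begin{defn}
A \emph{rule} is an ordered pair~$(C,D)$ of disjoint clopen subsets of~$X$ such that~$\lambda(C)$ and~$\lambda(D)$ are integer powers of~$2$. It is \emph{balanced} if~$\lambda(C)=\lambda(D)$. A homeomorphism~$t$ of~$X$ \emph{obeys} the rule if~$tC=D$. A \emph{table} is a finite set of rules~$\{(C_1,D_1),\dots,(C_s,D_s)\}$ with
\[
X=C_1\sqcup\dots\sqcup C_s=D_1\sqcup\dots\sqcup D_s.
\]
\end{defn}

\begin{ex}\label{ex:cycle}
Let~$X=E_0\sqcup\dots\sqcup E_{d-1}$, with~$d\geq2$, be a partition into clopen sets whose measures are powers of~$2$. Then
\[
\Cyc(E_0,\dots,E_{d-1})\defeq\{(E_0,E_1),(E_1,E_2),\dots,(E_{d-1},E_0)\}
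\]
is a table. If~$t$ obeys its rules, then the~$t$-translates of~$E_0$ cover~$X$, and every~$t$-invariant probability measure gives~$E_0$ mass~$1/d$.
\end{ex}

\begin{defn}\label{defn:split}
Let~$(C,D)$ be a rule such that~$C$ and~$D$ are unions of~$m$-cylinders. Let~$\mathcal C$ and~$\mathcal D$ be the sets of~$m$-cylinders contained in~$C$ and in~$D$; their cardinalities are powers of~$2$. Cut each~$P\in\mathcal C$ into~$|\mathcal D|$ cylinders of equal measure, and cut each~$Q\in\mathcal D$ into~$|\mathcal C|$ cylinders of equal measure. Label the pieces, in any order, as
\[
P=\bigsqcup_{Q\in\mathcal D}C_{P,Q}\quad\text{and}\quad Q=\bigsqcup_{P\in\mathcal C}D_{P,Q}.
\]
We call the set of rules~$\{(C_{P,Q},D_{P,Q})\colon P\in\mathcal C,\ Q\in\mathcal D\}$ an \emph{$m$-splitting} of~$(C,D)$.
\end{defn}

Replacing a rule of a table by one of its splittings gives another table. If~$(C,D)$ is balanced, then~$|\mathcal C|=|\mathcal D|$, so all rules of the splitting are balanced. The usual back-and-forth argument turns repeated splitting into a homeomorphism.

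\begin{lem}\label{lem:limit}
Let~$(T^n)_{n\geq n_0}$ be tables such that, for~$n>n_0$, the table~$T^n$ arises from~$T^{n-1}$ by replacing every rule with an~$m$-splitting, where~$m\geq n$ may depend on the rule. Then some homeomorphism~$t$ of~$X$ obeys all rules of all the~$T^n$. If the rules of~$T^{n_0}$ are balanced, then~$t$ preserves~$\lambda$.
\end{lem}
\begin{proof}
For~$n>n_0$, each set occurring in~$T^n$ lies in an~$n$-cylinder. Given~$x\in X$, let~$(C^n,D^n)$ be the rule of~$T^n$ with~$x\in C^n$. The sets~$D^n$ decrease to a single point, which we call~$t(x)$. Exchanging the roles of the two entries defines a map~$t'$. For every rule~$(C,D)$ of every~$T^n$, we have~$t(C)\subseteq D$ and~$t'(D)\subseteq C$. Thus~$t't(x)\in\bigcap_nC^n=\{x\}$, and symmetrically~$tt'(x)=x$. So~$t$ is a bijection with~$t(C)=D$ for all these rules.

For large~$n$, a given clopen set is a disjoint union of first entries of~$T^n$, and also a disjoint union of second entries. Hence~$t$ and~$t^{-1}$ send clopen sets to clopen sets. If the rules of~$T^{n_0}$ are balanced, then so are those of each~$T^n$. In that case~$t$ preserves the measure of every clopen set, and therefore preserves~$\lambda$.
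\end{proof}

\section{Safe sets of rules}\label{sec:safe}

We now introduce the property that will obstruct comparison, and we show that it is stable under the two operations needed in the construction.

\begin{nota}
From now on,~$B\defeq\{x\in X\colon x_0=0\}$. We let~$A_0,A_1,A_2,A_3$ be the four sets obtained by prescribing the pair~$(x_1,x_2)$, and we put~$A\defeq A_0$.
\end{nota}

\begin{defn}
Let~$R$ be a finite set of rules. Suppose that~$(C,D)$ or~$(D,C)$ belongs to~$R$, and that~$f\in C(X,\N)$ satisfies~$f\geq1_C$. Passing from~$f$ to~$f-1_C+1_D$ is then called an \emph{$R$-move}. Let~$\F(R)$ be the set of functions that can be reached from~$1_B$ by a finite, possibly empty, sequence of~$R$-moves. We say that~$R$ is \emph{safe} if~$\F(R)$ is finite and contains no function~$f$ with~$f\geq1_A$.
\end{defn}

Moves are reversible, and subsets of safe sets are safe. We say that an integer~$m\geq3$ is \emph{adapted} to~$R$ if every set occurring in~$R$ is a union of~$m$-cylinders. In this case~$A$ and~$B$ are also unions of~$m$-cylinders, and every function in~$\F(R)$ is constant on~$m$-cylinders. All large integers are adapted to~$R$.

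\begin{ex}\label{ex:start}
Consider the tables
\begin{gather*}
T_1=\Cyc(B,X\setminus B),\qquad T_2=\Cyc(A_0,A_1,A_2,A_3),\\
T_3=\Cyc(A_0,A_1,A_2\cup A_3),
\end{gather*}
and let~$R$ be their union. No~$A_i$ is contained in~$B$ or in~$X\setminus B$. So only the rules of~$T_1$ can be applied to~$1_B$ and to~$1_{X\setminus B}$, and~$\F(R)=\{1_B,1_{X\setminus B}\}$. Neither of these functions dominates~$1_A$, so~$R$ is safe. Note that the rules of~$T_1$ and~$T_2$ are balanced.
\end{ex}

The following criterion will be applied to both operations.

\begin{lem}\label{lem:criterion}
Let~$R$ be safe and let~$m$ be adapted to~$R$. Let~$N$ be a finite set of rules in which any two of the occurring sets are equal or disjoint. Let~$L\leq C(X,\Z)$ be the subgroup generated by the functions~$1_C-1_D$ with~$(C,D)\in N$. Suppose that the following holds for every union~$W$ of~$m$-cylinders:
\begin{itemize}
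\item[$(*)$] if~$f\in\F(R)$ and~$\ell\in L$ satisfy~$f+\ell\geq1_W$, then there is~$f'\in\F(R)$ with~$f'\geq1_W$ and~$f'-f\in L$.
\end{itemize}
Then~$R\cup N$ is safe.
\end{lem}
\begin{proof}
We claim that~$\F(R\cup N)\subseteq\F(R)+L$. The right-hand side contains~$1_B$ and is closed under~$N$-moves. Suppose that an~$R$-move takes~$h\in\F(R)+L$ to~$h-1_C+1_D$. Then~$h\geq1_C$, so by~$(*)$ we can write~$h=f'+\ell'$ with~$f'\in\F(R)$,~$f'\geq1_C$ and~$\ell'\in L$. The same move can now be applied to~$f'$, and
\[
h-1_C+1_D=(f'-1_C+1_D)+\ell'\in\F(R)+L.
\]
This proves the claim. By~$(*)$ for~$W=A$ and the safety of~$R$, no function in~$\F(R)+L$ dominates~$1_A$.

It remains to check finiteness. Let~$E_1,\dots,E_s$ be the distinct sets occurring in~$N$; they are nonempty and pairwise disjoint. Each~$\ell\in L$ has the form~$\sum_ik_i1_{E_i}$ for integers~$k_i$ with~$\sum_ik_i=0$. If~$f+\ell\geq0$, then~$k_i\geq-\max f$ for all~$i$, which leaves finitely many possibilities for~$\ell$. Since~$\F(R)$ is finite,~$\F(R)+L$ contains only finitely many nonnegative functions.
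\end{proof}

\begin{prop}\label{prop:split}
Let~$R$ be safe, let~$m$ be adapted to~$R$, and let~$N$ be an~$m$-splitting of a rule~$(C,D)\in R$. Then~$R\cup N$ is safe.
\end{prop}
\begin{proof}
We use the notation of Definition~\ref{defn:split}. The sets occurring in~$N$ are pairwise disjoint because~$C\cap D=\emptyset$, so it suffices to verify~$(*)$. Suppose that~$f+\ell\geq1_W$, where~$f\in\F(R)$ and
\[
\ell=\sum_{P\in\mathcal C,\,Q\in\mathcal D}k_{P,Q}\,(1_{C_{P,Q}}-1_{D_{P,Q}}).
\]
The function~$u\defeq f-1_W$ takes a constant value~$u(P)$ on each~$m$-cylinder~$P$. Evaluating~$u+\ell\geq0$ on~$C_{P,Q}$ and on~$D_{P,Q}$ gives~$u(P)+k_{P,Q}\geq0$ and~$u(Q)-k_{P,Q}\geq0$. Hence
\[
u(P)+u(Q)\geq0\quad\text{for all }P\in\mathcal C\text{ and }Q\in\mathcal D.
\]
Put~$k\defeq\min_{Q\in\mathcal D}u(Q)$ and~$f'\defeq f+k(1_C-1_D)$. We have~$u+k\geq0$ on~$C$ and~$u-k\geq0$ on~$D$, while~$f'=f+\ell$ outside~$C\cup D$. Therefore~$f'\geq1_W$.

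In particular~$f'\geq0$. As~$C$ and~$D$ are disjoint, this means that~$f\geq k1_D$ if~$k\geq0$, and that~$f\geq|k|1_C$ if~$k<0$. So~$f'$ is reached from~$f$ by~$|k|$ moves using the rule~$(C,D)$, and~$f'\in\F(R)$. Finally,~$f'-f\in L$ because~$1_C-1_D=\sum_{P,Q}(1_{C_{P,Q}}-1_{D_{P,Q}})$.
\end{proof}

\begin{prop}\label{prop:tower}
Let~$R$ be safe and let~$U\subseteq X$ be nonempty and open. Then there is a table~$N=\Cyc(E_0,\dots,E_{d-1})$ of balanced rules such that~$E_0\subseteq U$ and~$R\cup N$ is safe.
\end{prop}
\begin{proof}
Let~$m$ be adapted to~$R$, and let~$M$ be the largest value taken by a function in the finite set~$\F(R)$. Choose~$j>m$ so large that~$U$ contains a~$j$-cylinder and~$d\defeq2^j>M+1$. List the~$j$-cylinders as~$P_0,\dots,P_{d-1}$ with~$P_0\subseteq U$. For~$a\geq1$, cut~$P_a$ into~$d$ cylinders~$P_{a,0},\dots,P_{a,d-1}$ of equal measure. Set
\[
E_0\defeq P_0\quad\text{and}\quad E_b\defeq P_{b,0}\cup P_{1,b}\cup P_{2,b}\cup\dots\cup P_{d-1,b}\quad\text{for }1\leq b\leq d-1.
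\]
These sets partition~$X$, and each has measure~$1/d$. For~$b\geq1$, the set~$E_b$ meets every~$j$-cylinder other than~$P_0$. Since~$j>m$, it meets every~$m$-cylinder.

We verify~$(*)$ with~$f'=f$. Suppose that~$f+\ell\geq1_W$, where~$f\in\F(R)$ and~$\ell=\sum_bk_b1_{E_b}$ for integers~$k_b$ with~$\sum_bk_b=0$. Evaluating on~$E_0$ gives~$k_0\geq-M$, so
\[
k_1+\dots+k_{d-1}\leq M<d-1.
\]
Thus~$k_b\leq0$ for some~$b\geq1$, and on this~$E_b$ we have~$f\geq f+\ell\geq1_W$. Both~$f$ and~$1_W$ are constant on~$m$-cylinders, and~$E_b$ meets all of these. Hence~$f\geq1_W$ everywhere, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Actions lacking dynamical comparison}\label{sec:actions}

In this section, we prove Theorem~\ref{thm:main}. The~$i$th generator of~$\Finf$ will act by the limit of a sequence of tables. We first explain how to carry a finite piece of a free orbit through the construction.

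\subsection{Markings}

Let~$t_1,t_2,\dots$ be free generators of~$\Finf$. The graph on~$\Finf$ with edges~$\{g,t_ig\}$ is a tree. The elements of word length at most~$n$ in~$t_1,\dots,t_n$ form a finite subtree~$S_n$. These subtrees increase from~$S_0=\{e\}$ and exhaust~$\Finf$.

\begin{defn}
Let~$T_1,\dots,T_r$ be tables with~$r\geq n$. An \emph{$n$-marking} is a family~$(p_g)_{g\in S_n}$ of distinct points of~$X$ such that, whenever~$g$ and~$t_ig$ lie in~$S_n$, some rule~$(C,D)\in T_i$ satisfies~$p_g\in C$ and~$p_{t_ig}\in D$.
\end{defn}

\begin{lem}\label{lem:marking}
Let~$(p_g)_{g\in S_n}$ be an~$n$-marking for~$T_1,\dots,T_r$.
\begin{enumerate}
\item\label{mark:extend} If~$r\geq n+1$, then it extends to an~$(n+1)$-marking.
\item\label{mark:split} Let~$(C,D)\in T_i$. For all large~$m$, this rule can be replaced in~$T_i$ by an~$m$-splitting in such a way that~$(p_g)_{g\in S_n}$ remains an~$n$-marking.
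\end{enumerate}
\end{lem}
\begin{proof}
(\ref{mark:extend}) Add the vertices of~$S_{n+1}\setminus S_n$ one at a time, so that each new vertex is adjacent to exactly one earlier vertex~$g$. If the new vertex is~$t_ig$, take the rule~$(C,D)\in T_i$ with~$p_g\in C$, and let~$p_{t_ig}$ be an unused point of the infinite set~$D$. If it is~$t_i^{-1}g$, take the rule with~$p_g\in D$ and choose an unused point of~$C$.

(\ref{mark:split}) Take~$m$ so large that~$C$ and~$D$ are unions of~$m$-cylinders and no~$m$-cylinder contains two of the points~$p_g$. Suppose that~$g,t_ig\in S_n$ and~$p_g\in C$, so that~$p_{t_ig}\in D$. Let~$P$ and~$Q$ be the~$m$-cylinders containing~$p_g$ and~$p_{t_ig}$. We require the labelling in Definition~\ref{defn:split} to satisfy~$p_g\in C_{P,Q}$ and~$p_{t_ig}\in D_{P,Q}$. Each~$m$-cylinder is subject to at most one such requirement, so all of them can be met.
\end{proof}

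\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$U_1,U_2,\dots$ be a list of all cylinders. We construct in stages a growing finite list of tables, whose union is safe at all times, together with a marking.

At stage~$0$, we take the tables~$T_1,T_2$ of Example~\ref{ex:start} for part~(1) of the theorem, and the tables~$T_1,T_2,T_3$ for part~(2). Any point~$p_e\in X$ is a~$0$-marking. At stage~$n\geq1$, we do the following.
\begin{enumerate}[label=(\roman*)]
\item\label{step:tower} Apply Proposition~\ref{prop:tower} to~$U_n$ and the union of the current tables, and append the resulting table to the list.
\item Extend the marking to an~$n$-marking by Lemma~\ref{lem:marking}(\ref{mark:extend}).
\item In each table, replace the rules present at the start of this step, one at a time, by splittings. Each time, use an~$m$-splitting as in Lemma~\ref{lem:marking}(\ref{mark:split}), with~$m\geq n$ adapted to the union of the tables at that moment. The union stays safe by Proposition~\ref{prop:split}.
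\end{enumerate}
Let~$R_n$ be the union of the tables at the end of stage~$n$. By Lemma~\ref{lem:limit}, for each~$i$ there is a homeomorphism that obeys the~$i$th table in its original form and at the end of every subsequent stage. Letting~$t_i$ act by this homeomorphism defines an action~$\Finf\acts X$.

\medskip
\noindent\textit{Minimality.} By step~\ref{step:tower} and Example~\ref{ex:cycle}, the translates of each cylinder~$U_n$ cover~$X$.

\medskip
\noindent\textit{Topological freeness.} Fix~$g\in\Finf$ and~$i\geq1$. For all large~$n$, some rule~$(C,D)$ of the~$i$th table at the end of stage~$n$ satisfies~$p_g\in C$ and~$p_{t_ig}\in D$. Then~$t_ip_g$ and~$p_{t_ig}$ both lie in~$D$, hence in a common~$n$-cylinder. It follows that~$t_ip_g=p_{t_ig}$, and so~$gp_e=p_g$ for all~$g$. As the points~$p_g$ are distinct, the group acts freely on the orbit of~$p_e$. This orbit is dense, so no nontrivial element fixes a nonempty open set pointwise.

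\medskip
\noindent\textit{Invariant measures.} By Example~\ref{ex:cycle} applied to~$t_1$ and~$t_2$, every invariant probability measure~$\mu$ satisfies
\begin{equation}\label{eq:gap}
\mu(A)=\tfrac14<\tfrac12=\mu(B).
\end{equation}
In part~(1), every table starts out with balanced rules, so the action preserves~$\lambda$ by Lemma~\ref{lem:limit}. In part~(2), the generator~$t_3$ also forces~$\mu(A)=\frac13$, so there is no invariant probability measure.

\medskip
\noindent\textit{Failure of comparison.} In view of~\eqref{eq:gap}, it suffices to show that~$A\not\preccurlyeq B$. For~$f,f'\in C(X,\N)$, write~$f\sim f'$ if, for all large~$n$, one can pass from~$f$ to~$f'$ by~$R_n$-moves. This is an equivalence relation. It respects sums, because a move that is available for~$f$ is still available for~$f+h$ when~$h\geq0$.

Let~$W$ be clopen and~$i\geq1$. For large~$n$, the set~$W$ is a disjoint union of first entries of the~$i$th table at the end of stage~$n$, and~$t_iW$ is the disjoint union of the corresponding second entries. Hence~$1_W\sim1_{t_iW}$. It follows that~$1_W\sim1_{gW}$ for all clopen~$W$ and all~$g\in\Finf$.

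Suppose now that~$A=W_1\sqcup\dots\sqcup W_s$ is a clopen partition and that the sets~$g_jW_j$ are pairwise disjoint subsets of~$B$. Then~$h\defeq1_B-\sum_j1_{g_jW_j}$ is nonnegative, and
\[
1_B=h+\sum_{j=1}^s1_{g_jW_j}\sim h+\sum_{j=1}^s1_{W_j}=h+1_A.
\]
Thus~$h+1_A\in\F(R_n)$ for large~$n$, which contradicts the safety of~$R_n$.
\end{proof}

\begin{rmk}
In the type semigroup of either action, the generators~$t_1$ and~$t_2$ give~$4[A]=[X]=2[B]$. Hence~$3[A]\leq2[B]$ although~$[A]\not\leq[B]$, so the failure of almost unperforation is witnessed by two explicit sets. The longer route of~\cite{BP} gives further information that we do not recover: it identifies the whole type semigroup, and it shows that the counterexamples are generic in a suitable Polish space of actions.
\end{rmk}

\end{document}
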